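\documentclass[prd,eqsecnum,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Vacuum energy density and pressure in the hard limit of a soft wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The potential $z^\alpha$ models a reflecting boundary with a finite vacuum
stress. Its renormalized stress tensor has been computed inside the wall for
$\alpha=1$, $2$, and $6$, but the limit $\alpha\to\infty$, for which the model
was designed, has remained open. We determine that limit at every point of
space, with error bounds that are uniform in position. The Dirichlet stress
passes into the bulk stress across a layer of width $2/\alpha$, displaced by
about $(2/\alpha)\ln\alpha$ from the nominal boundary. The layer is described by
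an exponential potential, whose stress tensor we obtain exactly as elementary
terms plus one Bessel integral. Outside the wall, for every $\alpha$, the energy
density is at least as large in magnitude as that of a Dirichlet plane located
at the scattering length, and the relative excess is $O(\alpha^{-3})$. Inside,
the stress differs from its second-order WKB value by terms of order
$(\alpha/z)^4$ with explicit coefficients. Consequently the finite part of the
energy per unit area is asymptotic to $-\alpha^4/(69120\pi^2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Casimir effect \cite{Casimir} is most easily calculated for perfect
reflectors, but that idealization spoils the local theory \cite{DC}. A massless
scalar field with curvature coupling $\xi$, vanishing on the plane $z=\ell$, has
the vacuum energy density
\begin{equation}\label{uD}
u_D(z)=\frac{6\xi-1}{16\pi^2(\ell-z)^4}\,,
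\end{equation}
which cannot be integrated up to the plane. An ultraviolet cutoff makes the
energy finite, but the resulting energy and pressure violate the principle of
virtual work \cite{EFM}.

To escape this ``pressure anomaly,'' Bouas et al.\ \cite{Bouas} replaced the
boundary by the potential $z^\alpha$, $z>0$, which formally becomes a Dirichlet
plane at $z=1$ as $\alpha\to\infty$. Milton \cite{HSW} expressed the energy
density through a reduced Green function. Murray et al.\ \cite{Murray} evaluated
it outside the wall, joining small- and large-frequency approximations by a
spline, and found no anomaly there. The interior was renormalized by Milton et
al.\ \cite{interior}, who computed the stress for $\alpha=1$ and $2$. Shayit et
al.\ \cite{Shayit} reached $\alpha=6$ with high-order expansions and splines.

None of these calculations connects the soft wall with the hard one. The
conclusion of \cite{Murray} leaves that connection as an expectation, and
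\cite{Shayit} identifies $\alpha\gg1$ as the regime of interest but reports
numerical difficulties there. The obstacle is the range of frequencies in which
neither the perturbative nor the WKB approximation holds.

Here we treat all frequencies together, by comparing the power wall with an
exponential wall. Let
\begin{equation}\label{zstar}
z_*=\Big(\frac\alpha2\Big)^{2/(\alpha+2)}
=1+\frac2\alpha\ln\frac\alpha2+\cdots,\qquad h_*=\frac{2z_*}\alpha\,.
\end{equation}
The main result is that the two walls have the same stress tensor, in suitable
local units, up to an error $O(1/\alpha)$ that is uniform on the whole line. The
precise statements are Eq.~(\ref{mainout}) for $z\le z_*$ and
Eq.~(\ref{mainin}) for $z\ge z_*$. The limiting tensor is given explicitly by
Eqs.~(\ref{explocal}) and (\ref{expres}). In the region $z<0$ studied in
\cite{Murray} we prove the sharper two-sided estimate (\ref{twosided}).

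Section~\ref{sec:model} rewrites the renormalized stress tensor in terms of the
heat kernel. The exponential wall is solved in Sec.~\ref{sec:exp}, and
Sec.~\ref{sec:pert} bounds the difference between the two heat kernels.
Sections~\ref{sec:outside} and \ref{sec:inside} draw the consequences outside
and inside the wall, and Sec.~\ref{sec:concl} concludes. An appendix records
related work and the origins of the methods.

\section{Formulation of the model}\label{sec:model}

\subsection{Field equation, Green function, and heat kernel}

In units with $\hbar=c=1$ the field obeys
\begin{equation}
\partial_0^2\Phi=\nabla^2\Phi-V(z)\Phi,\qquad V(z)=z_+^\alpha ,
\end{equation}
where $z_+=\max(z,0)$. The formulas of this section also apply to the
exponential potential. Unless otherwise stated, $\alpha$ is any real number
$\ge6$. The letters $C$ and $c$ denote positive constants that depend at most on
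$\xi$. The same is true of the constants in $O$ estimates, except where other
parameters are said to be fixed.

The reduced Green function $g_\kappa(z,z')$ is the kernel of
$(-\partial_z^2+V+\kappa^2)^{-1}$. Let $F_\kappa$ be the solution of
$F''=(V+\kappa^2)F$ that decays at $+\infty$, with $F_\kappa(0)=1$. For $z<0$
one has \cite{HSW,Murray}
\begin{equation}\label{gout}
g_\kappa(z,z)=\frac{1+\gamma_-(\kappa)e^{2\kappa z}}{2\kappa}\,,\qquad
\gamma_-(\kappa)=\frac{\kappa+F_\kappa'(0)}{\kappa-F_\kappa'(0)}\,.
\end{equation}

At any $z$, the Feynman--Kac formula \cite{Simon} gives
\begin{subequations}\label{FK}
\begin{align}
g_\kappa(z,z)&=\int_0^\infty\frac{dt}{\sqrt{4\pi t}}\,e^{-\kappa^2t}\,
\Omega(t,z),\\
\Omega(t,z)&=\EE\exp\Big[-t\int_0^1V(z+\sqrt t\,B_\sigma)\,d\sigma\Big].
\end{align}
\end{subequations}
Here $B$ is a Brownian bridge with covariance $2\sigma(1-\sigma')$ for
$\sigma\le\sigma'$. This formula and its off-diagonal version show that
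$0\le\Omega\le1$, and that $\Omega$ and $g_\kappa(z,z')$ decrease when $V$
increases. We write
\begin{equation}\label{split}
\Omega=\tilde\Omega+R,\qquad
\tilde\Omega=e^{-tV}\Big(1-\frac{t^2V''}6+\frac{t^3V'^2}{12}\Big).
\end{equation}
As Sec.~\ref{sec:short} will confirm, $R=O(t^3)$ locally uniformly in $z$ for
each fixed wall. Hence
\begin{equation}\label{a2}
\Omega=1-tV+t^2a_2+O(t^3),\qquad a_2=\tfrac12V^2-\tfrac16V''.
\end{equation}

\subsection{Stress tensor}

Define the finite part of an integral over $t$ by cutting it off below at
$t=\eta$, dropping negative powers of $\eta$, replacing $\ln\eta$ by
$\ln(e^{1-\gamma_E}/\mu^2)$, and letting $\eta\to0$ in what remains. Here
$\gamma_E$ is Euler's constant and $\mu$ is the renormalization mass. Put
\begin{equation}\label{PU}
P=\frac1{16\pi^2}\fp\int_0^\infty\frac{dt}{t^2}\,\Omega,\qquad
U=-\frac1{32\pi^2}\fp\int_0^\infty\frac{dt}{t^3}\,\Omega .
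\end{equation}
With $\beta=\xi-\frac14$, the renormalized energy density $u$, the pressure
$p_\parallel$ along the wall, and the normal pressure $p$ are
\begin{equation}\label{stress}
u=-p_\parallel=U-\beta P'',\qquad
p=\tfrac14P''+3U-VP+\frac{a_2}{16\pi^2}\,.
\end{equation}
The other components vanish, and $P$ is the renormalized
$\langle\Phi^2\rangle$.

These formulas reproduce the tensor of \cite[Eq.~(5.11)]{interior}, which is
also the one computed in \cite{Shayit}. To see this where $V>0$, insert
(\ref{split}) into (\ref{PU}). With $\Lambda=\ln(V/\mu^2)$, the term
$\tilde\Omega$ contributes
\begin{subequations}\label{local}
\begin{align}
\tilde P&=\frac1{16\pi^2}\Big[V\Lambda-\frac{V''}{6V}
+\frac{V'^2}{12V^2}\Big],\\
\tilde U&=\frac1{64\pi^2}\Big[V^2\big(\Lambda-\tfrac12\big)
-\frac{V''}3(\Lambda+1)-\frac{V'^2}{6V}\Big].
\end{align}
\end{subequations}
Let $\tilde u$ and $\tilde p$ be the result of using $\tilde P$ and $\tilde U$
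in (\ref{stress}). They equal the explicit terms of the cited equation. The
transform (\ref{FK}) of $\tilde\Omega$ is the second-order WKB Green function
$\tilde g_\kappa$ of \cite{interior}, so $R$ contributes
\begin{equation}
P-\tilde P=\frac1{2\pi^2}\int_0^\infty\!d\kappa\,\kappa^2
(g_\kappa-\tilde g_\kappa),\qquad
U-\tilde U=-\frac1{6\pi^2}\int_0^\infty\!d\kappa\,\kappa^4
(g_\kappa-\tilde g_\kappa).
\end{equation}
These give the remainder term of that equation. For $z<0$, Eqs.~(\ref{gout})
and (\ref{stress}) similarly reduce to the formulas of \cite{HSW,Murray},
\begin{equation}\label{uout}
u=\frac{1-6\xi}{6\pi^2}\int_0^\infty d\kappa\,\kappa^3e^{2\kappa z}
\gamma_-(\kappa),\qquad p=0 .
\end{equation}
The dependence on $\mu$ is local:
\begin{equation}\label{mu}
\mu\frac{\partial u}{\partial\mu}=\frac{(6\xi-1)V''}{48\pi^2}
-\frac{V^2}{32\pi^2}\,,\qquad
\mu\frac{\partial p}{\partial\mu}=\frac{V^2}{32\pi^2}\,.
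\end{equation}

We shall need the conservation law \cite{interior}, which can be checked
directly. Since $g=g_\kappa(z,z)$ is a product of two solutions, it satisfies
$g'''=4(V+\kappa^2)g'+2V'g$. Thus, as distributions in $z$,
\[
\Omega'''-4V\Omega'-2V'\Omega=4t^{1/2}\partial_t(t^{-1/2}\Omega').
\]
Multiply by $t^{-2}$ and take the finite part of the integral. After an
integration by parts the right side becomes $-192\pi^2U'-4a_2'$, where the last
term comes from the endpoint by (\ref{a2}). The result is $p'=-\frac12V'P$.
Because $P$ and $U$ are continuous, so are $p$ and $P''$.

For the power wall, $p=0$ on $z<0$. For the exponential wall, $\Omega\to1$ as
$z\to-\infty$, so $P$ and $U$ tend to zero by dominated convergence. Then $V'P$
is integrable at $-\infty$, so $p$ has a limit there and
$P''\to4p(-\infty)$. This limit must vanish because $P$ is bounded. In both
cases, therefore,
\begin{equation}\label{cons}
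p(z)=-\frac12\int_{-\infty}^zV'P\,dz'.
\end{equation}

\section{The exponential wall}\label{sec:exp}

Consider the potential $W_\infty(x)=e^{2x}$, and put $y=e^x$. Its quantities
will carry the subscript $\infty$. The diagonal Green function is
\cite[Eq.~(10.32.16)]{DLMF}
\begin{equation}
I_\kappa(y)K_\kappa(y)=\frac12\int_0^\infty ds\,e^{-\kappa s}
J_0\Big(2y\sinh\frac s2\Big).
\end{equation}
Inverting the Laplace transform in (\ref{FK}) gives
\begin{equation}
\Omega_\infty=\frac1{2t}\int_0^\infty ds\,s\,e^{-s^2/4t}
J_0\Big(2y\sinh\frac s2\Big).
\end{equation}
The Bessel function decays like $e^{-s/4}$. Hence $\Omega_\infty=O(1/t)$ at
fixed $y$, and for $0<\nu<1$
\begin{equation}
Z(\nu)\equiv\int_0^\infty dt\,t^{\nu-1}\Omega_\infty
=\tfrac12\,4^{1-\nu}\,\Gamma(1-\nu)\int_0^\infty ds\,s^{2\nu-1}
J_0\Big(2y\sinh\frac s2\Big).
\end{equation}

Write $J_0=\Re H_0^{(1)}$ and move the contour so that it runs from $0$ to
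$i\pi$ and then to $i\pi+\infty$. In the intervening strip $\sinh(s/2)$ lies in
the first quadrant, so the closing segment at infinity contributes nothing.
Using $H_0^{(1)}(iw)=2K_0(w)/(i\pi)$ and the reflection formula for $\Gamma$,
we obtain
\begin{equation}\label{Z}
Z(\nu)=\frac{4^{1-\nu}}{\Gamma(\nu)}\int_0^\pi d\phi\,\phi^{2\nu-1}
K_0\Big(2y\sin\frac\phi2\Big)+\frac{4^{1-\nu}\Gamma(1-\nu)}\pi\,k_{1-2\nu}(y),
\end{equation}
where
\begin{equation}\label{kn}
k_n(y)=\int_0^\infty d\theta\,\Im(\theta+i\pi)^{-n}\,
K_0\Big(2y\cosh\frac\theta2\Big).
\end{equation}
The function $k_n$ extends from real $n$ to an entire function of $n$.

To continue the first integral in (\ref{Z}), substitute $w=2\sin(\phi/2)$ and
expand at $w=0$:
\begin{equation}
\phi^{2\nu-1}\frac{d\phi}{dw}=w^{2\nu-1}\Big[1+\frac{\nu+1}{12}w^2
+\frac{(\nu+2)(5\nu+11)}{1440}w^4+O(w^6)\Big].
\end{equation}
Integrate the three displayed terms over $0<w<\infty$ by means of
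$\int_0^\infty w^{2\nu-1}K_0(yw)\,dw=4^{\nu-1}\Gamma(\nu)^2y^{-2\nu}$. What is
left over is holomorphic for $\Re\nu>-3$. The first term of (\ref{Z}) is
therefore
\begin{equation}\label{three}
\frac{\Gamma(\nu)}{y^{2\nu}}+\frac{\nu\,\Gamma(\nu+2)}{3y^{2\nu+2}}
+\frac{\nu(\nu+1)(5\nu+11)\Gamma(\nu+3)}{90\,y^{2\nu+4}}
+\frac{f(\nu)}{\Gamma(\nu)}\,,
\end{equation}
with $f$ holomorphic in that half-plane.

The first two terms of (\ref{three}) are exactly the Mellin transform of
$\tilde\Omega_\infty=e^{-ty^2}(1-\frac23t^2y^2+\frac13t^3y^4)$. The rest of $Z$
is thus the transform of $R_\infty$, which converges for $-3<\Re\nu<1$. At
$\nu=-1$ and $\nu=-2$ the term containing $f$ vanishes, while the third term of
(\ref{three}) equals $0$ and $1/45$, respectively. Therefore
\begin{subequations}\label{PUinf}
\begin{align}
\mathcal P_\infty(y)&\equiv P_\infty-\tilde P_\infty=\frac{k_3(y)}{\pi^3}\,,\\
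\mathcal U_\infty(y)&\equiv U_\infty-\tilde U_\infty
=-\frac1{1440\pi^2}-\frac{4k_5(y)}{\pi^3}\,.
\end{align}
\end{subequations}

Now apply (\ref{stress}), noting that $\partial_x=y\partial_y$ and
$(y\partial_y)^2K_0(wy)=w^2y^2K_0(wy)$. The stress tensor is
$u_\infty=\tilde u_\infty+\hat u$ and $p_\infty=\tilde p_\infty+\hat p$. Its
elementary part, with $\Lambda=\ln(y^2/\mu^2)$, is
\begin{subequations}\label{explocal}
\begin{align}
\tilde u_\infty&=\frac{y^4(2\Lambda-1)}{128\pi^2}
-\frac{y^2(2\Lambda+3)}{96\pi^2}-\frac{\beta y^2(\Lambda+2)}{4\pi^2}\,,\\
\tilde p_\infty&=-\frac{y^4(2\Lambda-1)}{128\pi^2}+\frac{y^2}{96\pi^2}\,,
\end{align}
\end{subequations}
and the remainder is
\begin{subequations}\label{expres}
\begin{align}
\hat u(y)&=-\frac1{1440\pi^2}-\frac4{\pi^3}\int_0^\infty\!d\theta\,
\Im\bigg[\frac1{(\theta+i\pi)^5}
+\frac{\beta y^2\cosh^2\frac\theta2}{(\theta+i\pi)^3}\bigg]
K_0\Big(2y\cosh\frac\theta2\Big),\\
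\hat p(y)&=-\frac1{480\pi^2}-\frac1{\pi^3}\int_0^\infty\!d\theta\,
\Im\bigg[\frac{12}{(\theta+i\pi)^5}
-\frac{y^2\sinh^2\frac\theta2}{(\theta+i\pi)^3}\bigg]
K_0\Big(2y\cosh\frac\theta2\Big).
\end{align}
\end{subequations}

For $y\ge1$ these integrals are $O(e^{-y})$, as are $k_3$, $k_5$, and their
first two derivatives with respect to $\ln y$. The large-$y$ expansion of the
stress thus terminates with the two constants in (\ref{expres}).

For the opposite limit, set $\mu=1$ and $\chi(w)=wK_1(w)$. Integrate $k_5$ by
parts, and fix the constant term by the fact that $U_\infty$ and
$\tilde U_\infty$ both vanish as $y\to0$. This gives
\[
\mathcal U_\infty=-\frac1{2\pi^3}\int_0^\infty d\theta\,
\Im(\theta+i\pi)^{-4}\Big[1-\chi\Big(2y\cosh\frac\theta2\Big)\Big]
\tanh\frac\theta2\,.
\]
For $x<0$ the bracket differs from a unit step at $\theta=2|x|$ by
$O(e^{-|\theta-2|x||/2})$. Also
$\Im(\theta+i\pi)^{-4}=-4\pi\theta^{-5}+O(\theta^{-7})$. Hence
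$U_\infty=1/(32\pi^2x^4)+O(|x|^{-5})$. By (\ref{cons}), $p_\infty=O(e^{2x})$,
and then (\ref{stress}) gives $P_\infty''=-12U_\infty+O(e^{2x})$. So for
$x\le-1$,
\begin{equation}\label{tail}
u_\infty=\frac{6\xi-1}{16\pi^2x^4}+O(|x|^{-5}),\qquad p_\infty=O(e^{2x}).
\end{equation}

\section{Perturbation theory}\label{sec:pert}

Fix a point $z_0>0$, and put $h=2z_0/\alpha$ and $z=z_0+hx$. Then
\begin{equation}\label{scale}
h^2V(z)=\lambda W_\alpha(x),\qquad
W_\alpha(x)=\Big(1+\frac{2x}\alpha\Big)_+^\alpha,\qquad \lambda=h^2z_0^\alpha .
\end{equation}
By (\ref{FK}) and (\ref{PU}), the physical $P$ is $h^{-2}$ times that of the
potential $\lambda W_\alpha$, with $\mu$ replaced by $\mu h$. For $U$, $u$, and
$p$ the factor is $h^{-4}$. The point $z_*$ of (\ref{zstar}) is the one at which
$\lambda=1$. Two cases will cover the whole line:
\begin{center}
(a)\ \ $\lambda=1$ and $x\le0$;\qquad\qquad (b)\ \ $\lambda\ge1$ and $x=0$.
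\end{center}
The symbol $\Delta$ denotes a quantity for $\lambda W_\alpha$ minus the same
quantity for $\lambda W_\infty$.

For $|w|\le1$ one has $[(1+w)e^{-w}]^\alpha\ge(1-w^2)^\alpha\ge1-\alpha w^2$.
Taking $w=2x/\alpha$ gives the upper bound in
\begin{equation}\label{dW}
0\le W_\infty-W_\alpha\le\frac{4x^2}\alpha\,e^{2x}.
\end{equation}
That bound is trivial for $|w|>1$, and the lower bound follows from
$1+w\le e^w$. Both hold for all $\alpha\ge1$. The derivatives are
\[
W_\alpha^{(k)}(x)=2^k\prod_{j<k}\Big(1-\frac j\alpha\Big)\,
W_{\alpha-k}\Big(\Big(1-\frac k\alpha\Big)x\Big),
\]
and $k/\alpha\le\frac23$ for $k\le4$. Applying (\ref{dW}) to $W_{\alpha-k}$, we
find for $0\le k\le4$ that
\begin{equation}\label{dWk}
|W_\alpha^{(k)}|\le C\omega,\qquad |\Delta W^{(k)}|\le\frac C\alpha\,\omega,
\qquad \omega(x)=\max(e^{x/2},e^{3x}).
\end{equation}
Note that $\omega(x+x')\le\omega(x)e^{3|x'|}$.

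\subsection{Short times}\label{sec:short}

Let $t\le1$. Interpolate between the walls by $W=W_\infty+\rho\,\Delta W$,
$0\le\rho\le1$, and put
\[
v=\lambda t,\qquad A(r)=\int_0^1W(x+rB_\sigma)\,d\sigma,\qquad
M=\max_\sigma|B_\sigma| .
\]
Then $\Omega=\EE\,e^{-vA(\sqrt t)}$. Expand $e^{-vA(r)}$ in $r$ at fixed $v$.
The odd orders have zero mean. Since $\EE\int B_\sigma^2\,d\sigma=\frac13$ and
$\EE(\int B_\sigma\,d\sigma)^2=\frac16$, orders zero and two together give
$\tilde\Omega$. Hence
\begin{equation}\label{Taylor}
R=\frac16\int_0^{\sqrt t}dr\,(\sqrt t-r)^3\,\EE\,\partial_r^4e^{-vA(r)} .
\end{equation}
For $r\le1$ and $k\le4$, Eq.~(\ref{dWk}) yields
\[
|\partial_r^kA|\le C\omega(x)e^{4M},\qquad
|\partial_\rho\partial_r^kA|\le\frac C\alpha\,\omega(x)e^{4M}.
\]
All exponential moments of $M$ are finite. Every term of
$\partial_r^4e^{-vA}$ contains a factor $v$, so $R=O(t^3)$, as asserted in
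Sec.~\ref{sec:model}.

For $j\le2$, the function $\partial_\rho(v\partial_v)^j\partial_r^4e^{-vA}$ is
$e^{-vA}$ times a polynomial of degree at most seven in the quantities
$v\partial_r^kA$ and $v\partial_\rho\partial_r^kA$. Each monomial has exactly
one factor of the second kind. For $x\le0$ this function is therefore bounded by
\begin{equation}\label{mono}
\frac C\alpha\,e^{x/2}\,v(1+v)^6e^{CM}e^{-vA}.
\end{equation}
In case (a) we have $v=t$. Integrating over $r$ and $\rho$ gives
\begin{equation}\label{shorta}
|\Delta R|\le\frac C\alpha\,e^{x/2}\,t^3 .
\end{equation}

In case (b) we also need decay in $v$. Let $\tau$ be the first time at which
$B$ reaches $-1$, with $\tau=1$ if it never does. Since $W\ge(2/3)^6$ on
$[-1,\infty)$, we have $A(r)\ge c\tau$. Consequently
$e^{-vA}\le C\tau^{-10}(1+v)^{-10}$. The probability that $\tau<s$ is at most
$Ce^{-c/s}$, so all negative moments of $\tau$ are finite. Equations
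(\ref{Taylor}) and (\ref{mono}) and the Schwarz inequality now give
\begin{equation}\label{shortb}
|(\lambda\partial_\lambda)^j\Delta R|\le\frac C\alpha\,
\frac{\lambda t^3}{(1+\lambda t)^4}\,,\qquad j=0,1,2 .
\end{equation}

\subsection{Long times}

By (\ref{dW}), $\Delta\Omega\ge0$. For $t\ge1$ and $n=2,3$ one has
$t^{1/2-n}\le C\int_0^{1/2}\kappa^{2n-2}e^{-\kappa^2t}\,d\kappa$. It follows
from (\ref{FK}) that
\begin{equation}\label{togreen}
\int_1^\infty\frac{dt}{t^n}\,\Delta\Omega\le
C\int_0^{1/2}d\kappa\,\kappa^{2n-2}\,\Delta g_\kappa(x,x).
\end{equation}
Let $g^\alpha$ and $g^\infty$ be the two Green functions at a fixed
$\kappa\le\frac12$. The resolvent identity and (\ref{dW}) give
\begin{equation}\label{resolvent}
\Delta g_\kappa(x,x)\le\frac{4\lambda}\alpha\int_{-\infty}^\infty dx'\,
x'^2e^{2x'}g^\alpha(x,x')\,g^\infty(x,x').
\end{equation}
Both Green functions are bounded by that of any step potential lying below
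$\lambda W_\alpha$. Moreover, $e^wK_\kappa(w)$ is decreasing, so
\begin{equation}\label{super}
g^\infty(x,x')\le g^\infty(x,0)\exp[-\sqrt\lambda\,(e^{x'}-1)]
\qquad(x\le0\le x').
\end{equation}

In case (a) use a step of height $1$ at the origin, and put
$q=\sqrt{\kappa^2+1}$. For $x'\le0$ its Green function is
\[
\frac1{2\kappa}\Big[e^{-\kappa|x-x'|}
-\frac{q-\kappa}{q+\kappa}\,e^{\kappa(x+x')}\Big]
\le(1+|x'|)e^{-\kappa|x-x'|}\le(1+|x'|)e^{\kappa x+|x'|/2}.
\]
For $x'\ge0$ it is at most $e^{\kappa x}$. These bounds and (\ref{super}) turn
(\ref{resolvent}) into $\Delta g_\kappa\le Ce^{2\kappa x}/\alpha$. Thus
\begin{equation}\label{longa}
\int_1^\infty\frac{dt}{t^n}\,\Delta\Omega\le\frac C\alpha\,(1+|x|)^{1-2n}.
\end{equation}

In case (b) we temporarily allow $\lambda\ge\frac12$. Use a step of height
$(2/3)^6\lambda$ at $x'=-1$, and put $q=\sqrt{\kappa^2+(2/3)^6\lambda}$. Its
Green function at $(0,x')$ is at most $e^{-q|x'|}/q$ for $x'\ge-1$, and at most
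$e^{-q}/q$ for $x'\le-1$. With (\ref{super}) and the substitution
$w=e^{x'}-1$ on $x'>0$, Eq.~(\ref{resolvent}) becomes
\begin{equation}\label{dgb}
\Delta g_\kappa\le\frac{C\lambda}{\alpha q^2}\Big[e^{-2q}+q^{-3}
+\int_0^\infty dw\,w^2(1+w)e^{-\sqrt\lambda\,w}\Big]
\le\frac C{\alpha\lambda^{3/2}}\,.
\end{equation}

Derivatives with respect to $\lambda$ need no new estimate. For $j\le2$, the
derivative of $(w\partial_w)^je^{-w}$ is bounded by $Ce^{-w/2}$. Applying this
path by path in (\ref{FK}) shows that
$|(\lambda\partial_\lambda)^j\Delta\Omega|$ is at most $C$ times the value of
$\Delta\Omega$ at coupling $\lambda/2$. Finally, at $x=0$ we have
$\Delta\tilde\Omega=2\lambda t^2e^{-\lambda t}/(3\alpha)$. Equations
(\ref{togreen}) and (\ref{dgb}) therefore give, in case (b),
\begin{equation}\label{longb}
\int_1^\infty\frac{dt}{t^n}\,|(\lambda\partial_\lambda)^j\Delta R|
\le\frac C{\alpha\lambda}\,,\qquad j=0,1,2 .
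\end{equation}

\section{Outside the wall}\label{sec:outside}

\subsection{The approach to the edge}

Take $z_0=z_*$ and $\mu=1/h_*$, so that the scaled mass is $1$. Other values of
$\mu$ are recovered from (\ref{mu}). Decompose each integral in (\ref{PU}) as
\[
\fp\int_0^1\frac{dt}{t^n}\,\tilde\Omega+\int_0^1\frac{dt}{t^n}\,R
+\int_1^\infty\frac{dt}{t^n}\,\Omega .
\]
The first term is an entire function of $W$, $W'$, and $W''$, and these are
bounded for $x\le0$. By (\ref{dWk}), its difference between the two walls is
$O(e^{x/2}/\alpha)$. The other two terms are controlled by (\ref{shorta}) and
(\ref{longa}). Hence
\begin{equation}
|\Delta P|\le\frac C{\alpha(1+|x|)^3}\,,\qquad
|\Delta U|\le\frac C{\alpha(1+|x|)^5}\,.
\end{equation}

Since $P_\infty$ is bounded on $x\le0$, Eqs.~(\ref{cons}) and (\ref{dWk}) imply
$|\Delta p|\le Ce^{x/2}/\alpha$. The second equation of (\ref{stress}) can now
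be solved for the derivative term:
\[
\Delta P''=4\Delta p-12\Delta U+4\Delta(WP)-\frac{\Delta a_2}{4\pi^2}
=O\Big(\frac1{\alpha(1+|x|)^5}\Big).
\]
We have proved the first half of the main result. \emph{For all $\alpha\ge6$
and all $z=z_*+h_*x$ with $x\le0$,}
\begin{equation}\label{mainout}
\big|h_*^4u(z)-u_\infty(x)\big|\le\frac C{\alpha(1+|x|)^5}\,,\qquad
\big|h_*^4p(z)-p_\infty(x)\big|\le\frac C\alpha\,e^{x/2}.
\end{equation}

Combining this with (\ref{tail}), we get for $z\le z_*-h_*$
\begin{equation}\label{hard}
u(z)=\frac1{(z_*-z)^4}\Big[\frac{6\xi-1}{16\pi^2}
+O\Big(\frac{h_*}{z_*-z}\Big)\Big].
\end{equation}
At every fixed $z<1$, therefore, $u$ tends to the Dirichlet value (\ref{uD})
with $\ell=1$, and $p$ tends to zero exponentially. The same is true at fixed
$\mu$, since the terms (\ref{mu}) are exponentially small there.

The nominal boundary $z=1$ lies about $\ln\alpha$ layer widths short of $z_*$,
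and so it is still in the region described by (\ref{hard}). In particular, for
$\xi\ne\frac16$,
\[
u(1)\sim\frac{(6\xi-1)\,\alpha^4}{256\pi^2(\ln\alpha)^4}\,.
\]

\subsection{The region without potential}

For $z<0$ more can be said. Let $b=1/(\alpha+2)$. The perturbative solution of
\cite[Sec.~III]{Murray}, rewritten with the duplication formula, is
\begin{equation}\label{smallk}
-F_\kappa'(0)=\frac1\ell+N\kappa^2+O(\kappa^4),\qquad
\ell=\frac{\Gamma(1+b)}{b^{2b}\,\Gamma(1-b)}\,,\qquad
N=\frac{b^{1-2b}\Gamma(2b)^2\Gamma(3b)}{\Gamma(b)\Gamma(4b)}\,,
\end{equation}
for fixed $\alpha$. From now on $u_D$ refers to this scattering length $\ell$,
which was first found in \cite{Bouas}. We write $d=\ell-z$ and take
$\xi\ne\frac16$, since otherwise $u=u_D=0$.

For any $\alpha>0$ the logarithmic derivative of $F_\kappa$ obeys the minimum
principle
\begin{equation}\label{min}
m_\kappa(z)\equiv-\frac{F_\kappa'(z)}{F_\kappa(z)}
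=\min_{f(z)=1}\int_z^\infty\big[f'^2+(V+\kappa^2)f^2\big]\,dz'.
\end{equation}
In particular $m_\kappa>\kappa$ and $m_\kappa\ge\sqrt{V+\kappa^2}$. Define
$L_\kappa(z)>0$ by $m_\kappa=\kappa\coth\kappa L_\kappa$, with $L_0=1/m_0$. Then
$L_\kappa\to0$ as $z\to\infty$. The Riccati equation for $m_\kappa$ and
Eq.~(\ref{gout}) become
\begin{equation}\label{phase}
L_\kappa'=-1+V\,\frac{\sinh^2\kappa L_\kappa}{\kappa^2}\,,\qquad
\gamma_-(\kappa)=-e^{-2\kappa L_\kappa(0)} .
\end{equation}

Wherever $L_\kappa>L_0$, Eq.~(\ref{phase}) gives $(L_\kappa-L_0)'\ge0$. A
positive difference would thus persist to $z=\infty$, where both functions
vanish. Hence $L_\kappa\le L_0$ everywhere. Since $L_0(0)=\ell$,
Eq.~(\ref{uout}) yields
\begin{equation}\label{ratio}
\frac{u}{u_D}=\frac{8d^4}3\int_0^\infty d\kappa\,\kappa^3e^{-2\kappa d}\,
e^{2\kappa[\ell-L_\kappa(0)]}\ge1 .
\end{equation}

For an upper bound, return to $\alpha\ge6$. Work for the moment in the scaled
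variable $x$ of case (a), with scaled $\kappa\le\frac12$. Since $W_\alpha\ge1$
for $x\ge0$, we have $m_0\ge1$ there. Using the $\kappa=0$ solution as a trial
function in (\ref{min}) then gives $m_\kappa\le m_0+\kappa^2/2$ at $x=0$. Since
$L_\kappa\ge1/m_\kappa$, it follows that $L_0-L_\kappa\le\kappa^2/2$ at that
point. For $x\le0$, the inequality $L_0'\ge-1$ implies $L_0\le1+|x|$, and so
\[
-(L_0-L_\kappa)'\le W_\alpha\Big(\frac{\sinh^2\kappa L_0}{\kappa^2}-L_0^2\Big)
\le C\kappa^2(1+|x|)^4e^{x}.
\]
Integrating, and restoring the original units, we find
\[
\ell-L_\kappa(0)\le Ch_*^3\kappa^2\qquad\text{for }\kappa\le1/(2h_*).
\]
This range of $\kappa$ contributes at most $1+C(h_*/d)^3$ to (\ref{ratio}).

For larger $\kappa$, the trial function $e^{-\kappa z}$ in (\ref{min}) gives
$-\gamma_-\le\Gamma(\alpha+1)/(2\kappa)^{\alpha+2}$. Because
$h_*^{\alpha+2}=(2/\alpha)^\alpha$, this range contributes at most
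\[
\frac16\Big(\frac d{h_*}\Big)^4e^{-|z|/h_*}\,
\frac{\Gamma(\alpha+1)}{\alpha-2}\Big(\frac2\alpha\Big)^\alpha .
\]
The bound on $L_0$ shows that $d/h_*\le\alpha/2+1+|z|/h_*$, and Stirling's
formula gives $\Gamma(\alpha+1)(2/\alpha)^\alpha\le C\sqrt\alpha\,(2/e)^\alpha$.
This contribution is therefore also $O(h_*^3/d^3)$. We conclude that
\emph{for all $z<0$,}
\begin{equation}\label{twosided}
1\le\frac{u(z)}{u_D(z)}\le1+\frac C{\alpha^3(\ell-z)^3}\,.
\end{equation}
\emph{The lower bound holds for every $\alpha>0$, and the upper bound for every
$\alpha\ge6$.}

The order of the error cannot be improved. By (\ref{smallk}),
$\ell-L_\kappa(0)=(N\ell^2-\ell^3/3)\kappa^2+O(\kappa^4)$. Watson's lemma
applied to (\ref{ratio}) then gives, as $d\to\infty$ at fixed $\alpha$,
\begin{equation}
\frac u{u_D}=1+10(Q-1)\frac{\ell^3}{d^3}+O(d^{-5}),\qquad
Q=\frac{3N}\ell=\frac{\Gamma(1-b)\Gamma(1+2b)^2\Gamma(1+3b)}
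{\Gamma(1+b)^2\,\Gamma(1+4b)}\,.
\end{equation}
For large $\alpha$ one has $Q-1=8\zeta(3)b^3+O(b^4)$.

\section{Inside the wall}\label{sec:inside}

For $z\ge z_*$ we center the scaling (\ref{scale}) at the point of observation:
\begin{equation}
h=\frac{2z}\alpha\,,\qquad y=\sqrt\lambda=\frac2\alpha\,z^{1+\alpha/2}\ge1 .
\end{equation}
For any $\mu$,
\begin{equation}
P-\tilde P=h^{-2}\mathcal P_\alpha(y),\qquad
U-\tilde U=h^{-4}\mathcal U_\alpha(y),
\end{equation}
where $\mathcal P_\alpha$ and $\mathcal U_\alpha$ are the integrals (\ref{PU})
with $\Omega$ replaced by the remainder $R$ of case (b). Their counterparts for
$\lambda W_\infty$ are the functions (\ref{PUinf}), because multiplying an
exponential by a constant only translates it. Integrating (\ref{shortb}) and
adding (\ref{longb}), we obtain
\begin{equation}\label{dPU}
|(y\partial_y)^j(\mathcal P_\alpha-\mathcal P_\infty)|\le\frac C{\alpha y^2}
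\quad(j\le2),\qquad
|\mathcal U_\alpha-\mathcal U_\infty|\le\frac C\alpha\,.
\end{equation}

Derivatives in $z$ reduce to derivatives in $y$. We have
$h\,\partial_zh=2h/\alpha$ and $h\,\partial_zy=(1+2/\alpha)y$. With
$D=(1+2/\alpha)\,y\partial_y$, it follows that
\[
h^4(P-\tilde P)''=\Big(D-\frac6\alpha\Big)\Big(D-\frac4\alpha\Big)
\mathcal P_\alpha=(y\partial_y)^2\mathcal P_\infty+O(1/\alpha).
\]
Likewise, by (\ref{dPU}),
\[
h^4V(P-\tilde P)=y^2\mathcal P_\alpha=y^2\mathcal P_\infty+O(1/\alpha).
\]
Substitution in (\ref{stress}) gives the second half of the main result.
\emph{For all $\alpha\ge6$, all $z\ge z_*$, and all $\mu$,}
\begin{equation}\label{mainin}
\big|h^4(u-\tilde u)-\hat u(y)\big|\le\frac C\alpha\,,\qquad
\big|h^4(p-\tilde p)-\hat p(y)\big|\le\frac C\alpha\,.
\end{equation}
Here $\tilde u$ and $\tilde p$ are the elementary expressions given by
(\ref{local}) for $V=z^\alpha$, and $\hat u$ and $\hat p$ are the functions
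(\ref{expres}).

The variable $y$ grows by a factor of about $e$ in each layer width. A short
distance beyond $z_*$, therefore, only the constants in (\ref{expres}) survive:
\begin{subequations}\label{deep}
\begin{align}
u-\tilde u&=-\Big(\frac\alpha{2z}\Big)^4
\Big[\frac1{1440\pi^2}+O(e^{-y})+O(1/\alpha)\Big],\\
p-\tilde p&=-\Big(\frac\alpha{2z}\Big)^4
\Big[\frac1{480\pi^2}+O(e^{-y})+O(1/\alpha)\Big].
\end{align}
\end{subequations}
The leading terms are independent of both $\xi$ and $\mu$.

Because the estimates are uniform, they can be integrated. The function
$\tilde u$ has a unique primitive $\tilde E(z)$ built from $z^{2\alpha+1}$,
$z^{\alpha-1}$, their products with $\ln z$, and $z^{-3}$, with no additive
constant. The finite part of the energy per unit area is
\begin{align}
E&=\lim_{z_1\to\infty}\Big[\int_{-\infty}^{z_1}u\,dz-\tilde E(z_1)\Big]
\nonumber\\
&=\int_{-\infty}^{z_*}u\,dz-\tilde E(z_*)
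+\int_{z_*}^\infty(u-\tilde u)\,dz .\label{E}
\end{align}
It does not depend on $\mu$, because the terms (\ref{mu}) integrate to pure
powers of $z_1$. It does not depend on $\xi$, because $P'\to0$ at $-\infty$ and
$(P-\tilde P)'\to0$ at $+\infty$. We may therefore set $\beta=0$ and
$\mu=1/h_*$.

The first term of (\ref{E}) is $O(h_*^{-3})$, by (\ref{mainout}) and
(\ref{tail}). So is the second, by direct integration of (\ref{local}) with
$V(z_*)=\mu^2$. In the third term, the $O(e^{-y})$ part of (\ref{deep})
contributes $O(h_*^{-3})$, since $dz\le h\,dy/y$. For the rest we use
$\int_{z_*}^\infty h^{-4}\,dz=\alpha^4/(48z_*^3)$. The result is
\begin{equation}\label{tension}
E=-\frac{\alpha^4}{69120\,\pi^2z_*^3}+O(\alpha^3).
\end{equation}
Dimensional analysis based on the layer width would suggest $\alpha^3$. The
extra power comes from the tail (\ref{deep}), which extends over a distance of
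order one.

The relation $p_\parallel=-u$ holds at every point. After the same subtraction,
the force per unit length on a partition perpendicular to the wall is
consequently $-E$, as the principle of virtual work requires.

\section{Conclusion}\label{sec:concl}

The vacuum stress of the power wall does converge to that of a Dirichlet plane
at $z=1$, as anticipated in \cite{Bouas,Murray}. Equations (\ref{mainout}) and
(\ref{mainin}) describe the convergence at every point. In the cavity, a plane
at the scattering length reproduces the energy density to relative order
$\alpha^{-3}$. Near $z_*$ the Dirichlet singularity is replaced by the explicit
profile of the exponential wall. Deeper inside, the stress is its WKB value plus
the tail (\ref{deep}), which makes the finite part of the surface energy diverge
as $-\alpha^4$.

We have not evaluated the constants $C$. Apart from the lower bound in
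(\ref{twosided}), the estimates therefore do not certify a numerical accuracy at
a particular moderate $\alpha$, where the computations of \cite{Murray,Shayit}
remain useful. The analysis is also confined to a flat wall. For a curved one,
the exponential profile is a natural starting point for an expansion in
curvature times layer width.

\appendix
\section{Historical perspective}

The local divergences at perfect boundaries were analyzed by Deutsch and
Candelas \cite{DC}. Actor and Bender \cite{AB} computed total energies for a
harmonic soft boundary. Graham et al.\ \cite{Graham} showed that renormalized
energies diverge when a background potential is made to impose a Dirichlet
condition, and Eq.~(\ref{tension}) is a quantitative instance of that
phenomenon. Renormalization in a smooth potential is treated in
\cite{MNS,interior,FSM}. The absence of the pressure anomaly was established in
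\cite{Murray,interior}, and for nonplanar backgrounds in \cite{FMM}; it is not
new here.

Bouas et al.\ \cite{Bouas} argued that $\langle\Phi^2\rangle$ far from the wall
should resemble that of a plane at the scattering length, and they supported
this numerically for $\alpha=1$. Equation (\ref{twosided}) is a rigorous
counterpart for the energy density. Its proof uses the variable-phase method
\cite{Calogero} at imaginary wave number. The quantity
$\Gamma(\alpha+1)/(2\kappa)^{\alpha+2}$, used there as a bound, is the asymptote
found by Milton \cite{HSW}.

The approximation of a high power by an exponential near its edge is known from
quantum-mechanical eigenvalue problems \cite{BB}. The heat kernel of the
exponential potential is classical in probability theory \cite{MY}, and
denominators like those in (\ref{kn}) are familiar from Rindler space \cite{CR}.
Exponential permittivities have served as solvable electromagnetic models
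\cite{PXL,Parashar}, and Brownian paths underlie the worldline approach to
Casimir energies \cite{GLM}. We are not aware of an earlier evaluation of the
scalar stress (\ref{expres}), or of estimates for the power wall that are
uniform in $\alpha$ and $z$.

\end{document}
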